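\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!p}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ux}{\underline{x}}
\newcommand{\rev}{\mathrm{rev}}
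\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\Wedg}{\mathbf{Wedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{Integral Web Calculus and Tilting Modules in Type $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present by generators and relations, over $\mathbb{Z}[q,q^{-1}]$, the category of tensor products of quantum exterior powers of the vector representation of $\spn$. We construct two bases of its morphism spaces, one indexed by graphs with no $n+1$ mutually crossing edges and one given by a light ladder algorithm. It follows that for every $n$, every field and every nonzero $q$, the Karoubi envelope of this web category is the category of tilting modules for the divided powers quantum group. This extends a theorem of Bodish, which assumes $n=2$ and $[2]_q\ne0$.
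\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra. The finite dimensional representations of $\mathfrak{g}$, or of its quantum group at generic $q$, form a semisimple category whose interesting structure lies in the tensor product. A \emph{web category} describes this structure by planar generators and relations. Kuperberg constructed web categories in rank two \cite{Kup}. Cautis, Kamnitzer and Morrison treated type $A$ \cite{CKM}, and Bodish, Elias, Rose and Tatham treated type $C$ over $\mathbb{C}(q)$ \cite{BERT}. For type $B$ see \cite{BER}.

Now let $\kk$ be any field and let $q\in\kk^\times$. Semisimplicity may fail, and what one hopes to describe by webs is the category of tilting modules. In type $A$ this was done by Elias \cite{Elias}, with no condition on $\kk$ or $q$, by means of a double ladder basis modeled on Libedinsky's light leaves \cite{Lib}. Bodish \cite{Bod} proved that Kuperberg's $C_2$ webs describe the tilting modules for $\mathfrak{sp}_4$ when $[2]_q\neq0$. In higher rank, integral forms and double ladders for the webs of \cite{BERT} are deferred there to a sequel.

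The hypothesis in \cite{Bod} cannot be removed while keeping the same generating objects. If $[2]_q=0$, the second fundamental Weyl module is not tilting, and in rank $n$ one has to invert $[n]_q!$ for the same reason \cite{BERT}. It is suggested in \cite{Bod} that the second fundamental module be replaced by the exterior square of the vector representation. We carry this out in every rank.

Write $U^R$ for the divided powers quantum group of $\spn$ over a ring $R$. Let $\Wedg(U^R)$ be the full subcategory of $U^R$-modules whose objects are the tensor products of the quantum exterior powers $\Lambda^k$ of the vector representation. In Definition \ref{def:web} we define a $\mathbb{Z}[q,q^{-1}]$-linear web category $\cW_n$ by seven families of explicit relations. Our main result is the following.

\begin{thm}\label{main}
Let $n\geq1$, let $R$ be a commutative ring and let $q\in R^\times$. The evaluation functor
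\[
\Xi\colon R\ot\cW_n\longrightarrow\Wedg(U^R)
\]
is an equivalence of braided monoidal categories. If $R=\kk$ is a field, it induces an equivalence between the additive Karoubi envelope of $\kk\ot\cW_n$ and $\Tilt(U^\kk)$.
\end{thm}

In particular, the theorem covers $\mathfrak{sp}_4$ at $[2]_q=0$, and the group $\mathrm{Sp}_{2n}$ in every characteristic, including two. The proof also gives two bases.

\begin{thm}\label{bases}
The morphism spaces of $\cW_n$ are free over $\mathbb{Z}[q,q^{-1}]$. The double ladders of Section \ref{sec:double} form a basis, and so do the admissible webs of Section \ref{sec:adm}.
\end{thm}

\begin{remark}
The plan of the proof is that of \cite{Elias} and \cite{Bod}: bound the morphism spaces from above by a spanning argument, and from below by evaluating light ladders on weight vectors. In \cite{Bod} the upper bound comes from Kuperberg's non-elliptic webs. Here it has to be proved, and this takes up Section \ref{sec:span}. When all boundary labels are $1$, admissible webs are the $(n+1)$-noncrossing matchings. These go back to Sundaram and are used for symplectic invariants in \cite{RW} and \cite{BERT}, from which we take the idea of straightening with a Pfaffian relation. The merge--split relation \eqref{W2} is modeled on the Schur category \cite{BEEO,Bru}.
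\end{remark}

\begin{remark}
Bodish and Tubbenhauer \cite{BTHowe} showed that the modules $\Lambda^k$ are tilting, and that $U_q(\mathfrak{sl}_2)$ generates the endomorphisms of $\bigoplus_k\Lambda^k$. Our relation \eqref{W4} is a form of their $\mathfrak{sl}_2$ relation. For tensor powers of the vector representation, integral Schur--Weyl duality and its kernel are studied in \cite{Hu,HX}.

At $q=1$, Howe duality in positive characteristic is due to Adamovich and Rybnikov \cite{AR}, and symplectic exterior webs in characteristic zero are due to Sartori and Tubbenhauer \cite{ST}. The $q$-deformation in \cite{ST} describes a coideal subalgebra and not $U_q(\spn)$. Also at $q=1$, the paper \cite{BTOrth} presents the tilting modules of the orthogonal group in characteristic different from two, and \cite{SSW} gives integral bases for Brauer webs with a generic circle parameter.
\end{remark}

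\begin{remark}
When $n=2$ and $[2]_q\neq0$, the object $2$ of $\cW_2$ splits as the sum of the unit and the second fundamental module. The category of \cite{Bod} is then equivalent to a full subcategory of our Karoubi envelope. For $n>2$ our presentation differs from that of \cite{BERT}, and we make no claim about the integral form of the latter.
\end{remark}

\subsection{Potential Applications}
Theorem \ref{main} turns the decomposition of tensor products of exterior powers into a calculation with webs. This includes the small characteristics and small roots of unity at which Kazhdan--Lusztig theory gives no character formula. The theorem should also be useful for describing the semisimplification of $\Tilt(U^\kk)$, as was done with webs for general linear and orthogonal groups in \cite{BEEO,BTOrth}.

\subsection{Structure of the Paper}
Section \ref{sec:webs} defines $\cW_n$, the double ladders and the admissible webs, and counts them. Section \ref{sec:eval} constructs $\Xi$ and deduces Theorems \ref{main} and \ref{bases} from two statements. The first, that admissible webs span, is proved in Section \ref{sec:span}. The second, that the images of the double ladders are linearly independent, is proved in Section \ref{sec:indep}.

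\section{Light Ladders in Type $C_n$}\label{sec:webs}

\subsection{$C_n$-Webs}
Fix $n\ge1$. Put $\cA=\mathbb{Z}[q,q^{-1}]$, $t=-q$ and $p=q^2$. For $h\in\mathbb{Z}$ and $l\geq0$ define the following elements of $\cA$:
\[
\qn{h}=\frac{1-p^h}{1-p},\qquad \qn{l}!=\qn{1}\cdots\qn{l},\qquad \qb{h}{l}=\frac{\qn{h}\qn{h-1}\cdots\qn{h-l+1}}{\qn{l}!}.
\]
We write $x\doteq y$ if $x$ is a unit multiple of $y$.

\begin{defn}\label{def:web}
The category $\cW=\cW_n$ is the strict $\cA$-linear braided monoidal category, with braiding $\beta$, generated by objects $1,2,3,\dots$ and morphisms
\begin{align*}
\cup_k&\colon\emptyset\to k\ot k, & m_{a,b}&\colon a\ot b\to a+b, & \omega_r&\colon\emptyset\to 2r,\\
\cap_k&\colon k\ot k\to\emptyset, & s_{a,b}&\colon a+b\to a\ot b, & \omega_r^*&\colon 2r\to\emptyset,
\end{align*}
subject to the relations below. We call $m$ the \emph{merge} and $s$ the \emph{split}. The label $0$ denotes the unit object, a generator with an index $0$ is an identity, and a term with a negative label or index is zero.

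The \emph{isotopy relations} say that $\cup_k,\cap_k$ satisfy both zigzag identities, that both $180^\circ$ rotations of $m_{a,b}$ equal $s_{b,a}$, and that both rotations of $\omega_r$ equal $\omega_r^*$. Put
\[
E^{(r)}=m_{2r,k}(\omega_r\ot1_k)\colon k\to k+2r,
\]
and let $F^{(r)}\colon k+2r\to k$ be its rotation. The remaining relations are
\begin{align}
m_{a+b,c}(m_{a,b}\ot1)&=m_{a,b+c}(1\ot m_{b,c}),\tag{W1}\label{W1}\\
s_{a',b'}\,m_{a,b}&=\sum_{\substack{x+y=a,\ z+w=b\\x+z=a',\ y+w=b'}}t^{yz}(m_{x,z}\ot m_{y,w})(1\ot\beta_{y,z}\ot1)(s_{x,y}\ot s_{z,w}),\tag{W2}\label{W2}\\
m_{k,2r}(1_k\ot\omega_r)&=E^{(r)},\qquad E^{(r)}\omega_{r'}=\qb{r+r'}{r}\omega_{r+r'},\tag{W3}\label{W3}\\
F^{(a)}E^{(b)}1_k&=\sum_{l\geq0}p^{(a-l)(b-l)}\qb{k-n+b-a+l-1}{l}E^{(b-l)}F^{(a-l)}1_k,\tag{W4}\label{W4}\\
m_{a,b}\,s_{a,b}&=\sum_{j=0}^{\min(a,b)}p^{j(n+1)}(1-p)^j\qn{j}!\,\qb{a+b-2j}{a-j}E^{(j)}F^{(j)},\tag{W5}\label{W5}\\
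s_{a,b}\,\omega_r&=\sum_{2i+k=a,\ 2j+k=b}p^{ij}\,(E^{(i)}\ot E^{(j)})\cup_k,\tag{W6}\label{W6}\\
\omega_r&=0\qquad\text{for }r>n.\tag{W7}\label{W7}
\end{align}
\end{defn}

Morphisms are linear combinations of labeled diagrams, read from bottom to top. Diagrams may be changed by planar isotopy and by the second and third Reidemeister moves, and vertices may be slid over or under strands. We write $f^*$ for the rotation of $f$, and we omit indices that are determined by the context. Relations \eqref{W1} and \eqref{W3} give
\begin{equation}\label{slide}
E^{(r)}m=m(E^{(r)}\ot1)=m(1\ot E^{(r)}),\qquad E^{(r)}E^{(r')}=\qb{r+r'}{r}E^{(r+r')},
\end{equation}
and the rotated identities hold for $F$ and $s$. Together with \eqref{W4}, they turn any word in the $E$'s and $F$'s into a combination of words $E^{(i)}F^{(j)}$.

\begin{remark}
The morphism $\omega_r$ plays the role of the $r$-th divided power of the symplectic form. Theorem \ref{main} implies that the objects $k>2n$ are zero, so the presentation is in effect finite.
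\end{remark}

\begin{example}
Let $n=2$. By Theorem \ref{bases}, $\End(2)$ has basis $1$ and $\omega_1\omega_1^*$. By \eqref{W4}, $\omega_1^*\omega_1=\qn{-2}\doteq[2]_q$. So when $[2]_q=0$ the object $2$ is indecomposable, and its endomorphism ring is $\kk[x]/(x^2)$.
\end{example}

\subsection{Decomposing Tensor Products}
Dominant weights of $\spn$ are partitions $\lambda$ with $\ell(\lambda)\leq n$ rows, and $\lambda'_c$ is the length of the $c$-th column. Let $[n]=\{1,\dots,n\}$. For $A\subset[n]$ put $\epsilon_A=\sum_{i\in A}\epsilon_i$. Thus $\varpi_l=\epsilon_{[l]}$, and $\lambda/\kappa$ is a vertical strip exactly when $\lambda=\kappa+\epsilon_A$ for some $A$.

We use Sundaram's Pieri rule \cite{Sun}, \cite[Theorem 4.1]{Okada}. It says that the multiplicity of $V(\lambda)$ in $V(\mu)\ot\Lambda^k(\mathbb{C}^{2n})$ is the number of partitions $\nu$ such that
\begin{equation}\label{pieri}
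\ell(\nu)\le n,\qquad \nu/\mu\text{ and }\nu/\lambda\text{ are vertical strips},\qquad |\nu/\mu|+|\nu/\lambda|=k.
\end{equation}

\begin{defn}
A \emph{$k$-step} from $\mu$ to $\lambda$ is a pair $(\kappa,r)$ such that $\mu/\kappa$ and $\lambda/\kappa$ are vertical strips,
\[
0\le r\le n-\max(\ell(\mu),\ell(\lambda)),\qquad\text{and}\qquad |\mu/\kappa|+|\lambda/\kappa|+2r=k.
\]
For an object $\ua=(a_1,\dots,a_N)$, let $\cP(\ua,\lambda)$ be the set of \emph{paths} from $\emptyset$ to $\lambda$ consisting of an $a_1$-step, then an $a_2$-step, and so on.
\end{defn}

\begin{lemma}\label{paths}
The multiplicity of $V(\lambda)$ in $\Lambda^{a_1}(\mathbb{C}^{2n})\ot\dots\ot\Lambda^{a_N}(\mathbb{C}^{2n})$ is $\#\cP(\ua,\lambda)$.
\end{lemma}
\begin{proof}
It suffices to match $k$-steps with the partitions in \eqref{pieri}. For $c\geq1$, the vertical strip conditions allow each of $\kappa'_c$ and $\nu'_{c+1}$ to range over the interval with left end $\max(\mu'_{c+1},\lambda'_{c+1})$ and right end $\min(\mu'_c,\lambda'_c)$. Let $\nu'_{c+1}$ be the reflection of $\kappa'_c$ in this interval, and let $\nu'_1=\max(\mu'_1,\lambda'_1)+r$. Then $|\nu|=|\mu|+|\lambda|-|\kappa|+r$, so the size conditions agree.
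\end{proof}

We write $d(\ua,\ub)$ for the dimension of the space of $\spn(\mathbb{C})$-maps between the tensor products of exterior powers labeled by $\ua$ and $\ub$.

\subsection{Light Ladder Algorithm}
Put $\ux_\lambda=(\lambda'_1,\lambda'_2,\dots)$. Suppose that $\lambda/\kappa$ is a vertical strip with $a$ boxes, and put $k_c=\lambda'_c-\kappa'_c$. We define two webs,
\[
\mathsf{u}_\kappa^\lambda\colon\ux_\kappa\ot a\to\ux_\lambda\qquad\text{and}\qquad\mathsf{d}_\lambda^\kappa\colon\ux_\lambda\ot a\to\ux_\kappa .
\]
For $\mathsf{u}_\kappa^\lambda$, split $a$ into $(k_1,k_2,\dots)$, move each $k_c$ to the left until it is just to the right of $\kappa'_c$, and merge these two strands. Let $\tilde{\mathsf{u}}\colon\ux_\lambda\to\ux_\kappa\ot a$ be the same diagram upside down. In both $\mathsf{u}$ and $\tilde{\mathsf{u}}$ every crossing is taken to be $\beta$, and not $\beta^{-1}$. Put $\mathsf{d}_\lambda^\kappa=(1\ot\cap_a)(\tilde{\mathsf{u}}\ot1_a)$.

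\begin{defn}
Let $(\kappa,r)$ be a $k$-step from $\mu$ to $\lambda$, and put $b=|\mu/\kappa|$ and $a=|\lambda/\kappa|$. Its \emph{elementary light ladder} is
\[
L_{\kappa,r}=\mathsf{u}_\kappa^\lambda\circ(\mathsf{d}_\mu^\kappa\ot1_a)\circ(1\ot s_{b,a}F^{(r)})\colon\ux_\mu\ot k\to\ux_\lambda .
\]
The \emph{light ladder} $LL_P\colon\ua\to\ux_\lambda$ of a path $P\in\cP(\ua,\lambda)$ is defined inductively. For the empty path it is the empty diagram. If $P$ is a path $P'$ followed by $(\kappa,r)$, then $LL_P=L_{\kappa,r}\circ(LL_{P'}\ot1)$.
\end{defn}

\subsection{Double Ladders}\label{sec:double}
For each $\lambda$ fix a braid $N_\lambda$ from $\ux_\lambda$ to the reversed word $\ux_\lambda^{\rev}$.

\begin{defn}
The \emph{double ladders} from $\ua$ to $\ub$ are the webs
\[
LL_Q^*\circ N_\lambda\circ LL_P,\qquad P\in\cP(\ua,\lambda),\quad Q\in\cP(\ub^{\rev},\lambda),\quad\lambda\text{ dominant}.
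\]
\end{defn}
By Lemma \ref{paths} there are $d(\ua,\ub)$ of them.

\subsection{Relating Admissible Webs to Double Ladders}\label{sec:adm}
A \emph{graph of degree $\ua$} is a multigraph $G$ on $\{1,\dots,N\}$ in which vertex $i$ has degree $a_i$. Loops are allowed and count twice. Let $G_{ij}$, for $i\le j$, be the multiplicity of the edge $ij$. Edges $ij$ and $kl$ \emph{interlace} if $i<k<j<l$ or $k<i<l<j$. They \emph{meet} if they interlace or have a common endpoint.

If $ij$ is lexicographically at most $kl$, they meet exactly when $k\le j\le l$. So $r$ edges meet pairwise exactly when they can be ordered so that
\begin{equation}\label{chain}
i_1\le\dots\le i_r\le j_1\le\dots\le j_r .
\end{equation}
In particular, a graph whose edges meet pairwise is determined by its degree.

\begin{defn}
A graph is \emph{admissible} if it has no $n+1$ edges, counted with multiplicity, that meet pairwise.
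\end{defn}

To a graph $G$ we attach a web $x_G\colon\emptyset\to\ua$. Suppose first that $G$ has no loops. For each $i<j$ with $G_{ij}>0$, draw one strand labeled $G_{ij}$ from the $i$-th boundary point to the $j$-th. Do this so that no strand crosses itself, and two strands cross once if their edges interlace and not at all otherwise. Merge the strands arriving at each boundary point. The position of the strands and the signs of the crossings are chosen once and for all. In general, if $G_0$ is $G$ with its loops removed, put
\[
x_G=(E^{(G_{11})}\ot\dots\ot E^{(G_{NN})})\,x_{G_0}.
\]
The \emph{admissible webs} are the $x_G$ with $G$ admissible. The admissible webs from $\ua$ to $\ub$ are obtained from those in $\Hom(\emptyset,\ub\ot\ua^{\rev})$ by bending strands.

\begin{thm}\label{span}
The admissible webs span every morphism space of $\cW$ over $\cA$.
\end{thm}

This is proved in Section \ref{sec:span}.

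\begin{lemma}\label{count}
There are $d(\ua,\ub)$ admissible webs from $\ua$ to $\ub$.
\end{lemma}
\begin{proof}
It suffices to count the admissible graphs of degree $\ua$. Regard $(G_{ij})_{i\le j}$ as a filling of a staircase by nonnegative integers. The Burge correspondence for Ferrers shapes \cite[Section 4, fourth variation]{Kra} is a bijection from such fillings to sequences of partitions
\[
\emptyset=\lambda^0\subset\nu^1\supset\lambda^1\subset\dots\subset\nu^N\supset\lambda^N=\emptyset
\]
in which neighbors differ by vertical strips. It has the following properties. The sizes are $|\nu^v|=\sum_{i\le v\le j}G_{ij}$ and $|\lambda^v|=\sum_{i\le v<j}G_{ij}$. The number of rows of $\nu^v$ is the largest sum of entries along a chain in the rectangle $i\le v\le j$ on which $i$ and $j$ both increase weakly.

Hence $|\nu^v/\lambda^{v-1}|+|\nu^v/\lambda^v|$ is the degree of $v$. By \eqref{chain}, $G$ is admissible exactly when every $\nu^v$ has at most $n$ rows. By \eqref{pieri}, the number of such sequences is $d(\emptyset,\ua)$.
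\end{proof}

\section{The Evaluation Functor and Tilting Modules}\label{sec:eval}

\subsection{Defining the Evaluation Functor on Objects}\label{sec:objects}
Let $U^\cA$ be Lusztig's divided powers form of $U_q(\spn)$, with the conventions of \cite{JanQ} and with $(\epsilon_i,\epsilon_j)=\delta_{ij}$. We denote its Chevalley generators by $e_i,f_i$, and put $U^R=R\ot U^\cA$. Modules are graded by the weight lattice and are of type $1$, and module maps preserve weights.

The vector representation $V$ has a basis $v_i$ of weight vectors, indexed by the ordered set
\[
1<\dots<n<-n<\dots<-1 .
\]
The nonzero values of the $f_i$ are $f_iv_i=v_{i+1}$ and $f_iv_{-(i+1)}=v_{-i}$ for $i<n$, and $f_nv_n=v_{-n}$.

We use the braiding of \cite[Chapter 7]{JanQ}, which is defined over $\cA$ \cite[Chapter 32]{Lus}. On weight vectors it has the form
\begin{equation}\label{tri}
\beta(x\ot y)=q^{-(\wt x,\wt y)}\,y\ot x+\sum y'\ot x',\qquad \wt y'<\wt y,\quad\wt x'>\wt x .
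\end{equation}
Fix a perfect invariant pairing $\cap$ on $V$, with copairing $\cup$. The following identities are standard; see for instance \cite{BERT,Hu}, where $q$ is inverted:
\begin{equation}\label{bmw}
\begin{gathered}
\beta-\beta^{-1}=(q^{-1}-q)(1-\cup\cap),\qquad\beta\cup=-q^{2n+1}\cup,\qquad\cap\beta=-q^{2n+1}\cap,\\
\cap\cup=\qn{-n}(1+p^{n+1}).
\end{gathered}
\end{equation}

On graded modules we also have the twisted braiding $c$, which equals $t^{ab}\beta$ in bidegree $(a,b)$. Let $\beta_w$ be the positive braid lifting $w\in S_k$, and define
\[
\sA_k=\sum_{w\in S_k}t^{\ell(w)}\beta_w\in\End(V^{\ot k}),\qquad\Lambda^k=\operatorname{im}\sA_k .
\]
Write $\sA_k=\sigma_k\pi_k$, where $\pi_k\colon V^{\ot k}\to\Lambda^k$ is the surjection and $\sigma_k$ is the inclusion. Then $\Lambda=\bigoplus\Lambda^k$ is the Nichols algebra of $(V,c)$, and so it is a bialgebra for the braiding $c$ \cite{Sch}. Its product and coproduct have components determined by
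\[
m_{a,b}(\pi_a\ot\pi_b)=\pi_{a+b},\qquad(\sigma_a\ot\sigma_b)s_{a,b}=\sigma_{a+b}.
\]
In particular each $m_{a,b}$ is surjective, each $s_{a,b}$ is injective, and \eqref{W1} and \eqref{W2} hold. The functor $\Xi$ will send $\ua$ to $\Lambda(\ua)=\Lambda^{a_1}\ot\dots\ot\Lambda^{a_N}$.

For $A\subset[n]$, let $v_A$ be the product in $\Lambda$ of the $v_i$ with $i\in A$, and let $v_{-A}$ be the product of the $v_{-i}$, each taken in increasing order. The next lemma shows that $\Lambda$ is a flat deformation of the exterior algebra; compare \cite[Section 2]{BTHowe}.

\begin{lemma}\label{flat}
We have $v_i^2=0$, and $v_jv_i=t\,v_iv_j$ when $i<j\neq-i$. Each of the families $\{v_Av_{-B}\}$ and $\{v_{-A}v_B\}$ is an $\cA$-basis of $\Lambda$. As an $\cA$-module, $\Lambda^k$ is a direct summand of $V^{\ot k}$.
\end{lemma}
\begin{proof}
From \eqref{bmw} we get
\begin{equation}\label{A2}
\sA_2\,t\beta^{-1}=\sA_2-(1-p)\cup\cap .
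\end{equation}
So $m\beta=t\,m$ on the nonzero weight spaces of $V\ot V$. By \eqref{tri} we have $\beta(v_i\ot v_j)=v_j\ot v_i$ for $i<j\ne-i$, and $\beta(v_i\ot v_i)=q^{-1}v_i\ot v_i$. The two stated relations follow.

Apply $f_n$ to $v_n^2=0$, and $f_i$ to $v_{-(i+1)}v_i=t\,v_iv_{-(i+1)}$. Descending induction on $i\in[n]$ gives $v_{-i}v_i\in\sum_l\cA\,v_lv_{-l}$ and $v_iv_{-i}\in\sum_l\cA\,v_{-l}v_l$, where $l$ runs over $[n]$. Hence both families span.

Let $v_I=v_{i_1}\ot\dots\ot v_{i_k}$ with $i_1<\dots<i_k$. Each $\beta_w$ first moves some $j$-th strand to the front and then braids the others. By \eqref{tri}, the first index of every resulting tensor is at least $i_j$. Induction on $k$ shows that $\sA_kv_I$ is $v_I$ plus lexicographically larger tensors. So the first family is a basis of a direct summand of $V^{\ot k}$. The second family spans and has the same size, so it is a basis too.
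\end{proof}

\subsection{Caps, Cups and Dots}
Let $\cap^{(k)}$ be the pairing on $V^{\ot k}$ given by $k$ nested caps. Rotation sends $\beta_w$ to $\beta_{w_0w^{-1}w_0}$, so it fixes $\sA_k$. We may therefore define
\[
\cap_k(\pi_kx\ot\pi_ky)=\cap^{(k)}(\sA_kx\ot y)=\cap^{(k)}(x\ot\sA_ky).
\]
Since $\sigma_k$ is split injective, this pairing is nondegenerate modulo every maximal ideal of $\cA$, and so it is perfect. Let $\cup_k$ be its copairing. By construction both rotations of $\pi_k$ equal $\sigma_k$. Rotating the definition of $m_{a,b}$ then shows that both of its rotations equal $s_{b,a}$.

Working for the moment over $\mathbb{Q}(q)$, define
\[
\omega=\frac{m_{1,1}\cup_1}{1+p^{n+1}}\in\Lambda^2,\qquad\omega_r=\frac{\omega^r}{\qn{r}!}.
\]
The two rotations of $\omega_r$ agree, since this is true of merges and cups. Write $E=E^{(1)}$ and $F=F^{(1)}$. From $c\,\cup=p^{n+1}\cup$ and \eqref{A2} we obtain
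\begin{equation}\label{omega}
s_{1,1}\omega=\cup_1,\qquad\omega^*m_{1,1}=\cap_1,\qquad\omega^*\omega=\qn{-n},\qquad t\,m_{1,1}\beta^{-1}=m_{1,1}-(1-p)\,\omega\cap_1 .
\end{equation}

\subsection{Checking Relations}\label{sec:rels}

\begin{thm}\label{functor}
The maps above are defined over $\cA$, and they determine a braided monoidal functor $\Xi\colon\cW\to\Wedg(U^\cA)$.
\end{thm}

\begin{proof}
All the modules are free over $\cA$, so we may check the relations over $\mathbb{Q}(q)$. We have already seen \eqref{W1}, \eqref{W2} and the isotopy relations. Relation \eqref{W7} holds because $\Lambda^k=0$ for $k>2n$. Below we use \eqref{W2} together with the fact that the full coproduct of $\omega$ is $\omega\ot1+\cup_1+1\ot\omega$.

\emph{Relation \eqref{W3}.} Put $\xi=(1\ot m)(\cup_1\ot1)\colon\Lambda^k\to V\ot\Lambda^{k+1}$. For $x\in V$, relation \eqref{W2} gives
\[
s_{1,2}(\omega x)=\xi x+p\,x\ot\omega,\qquad s_{1,2}(x\omega)=x\ot\omega+(1\ot t\,m\beta^{-1})(\cup_1\ot x).
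\]
These are equal by \eqref{omega}. So $\omega$ is central, and \eqref{W3} follows.

\emph{Relation \eqref{W6}.} Let $\partial$ split off a strand labeled $1$ on the left. Then \eqref{W2} gives $\partial E=\xi+p(1\ot E)\partial$, and hence
\[
\partial E^{(r)}=(1\ot E^{(r-1)})\xi+p^r(1\ot E^{(r)})\partial .
\]
The mirror formula holds for splitting on the right, with $\xi'=(m\ot1)(1\ot\cup_1)$ in place of $\xi$. Put
\[
X_l=(1\ot\xi)\cup_l=(s_{l,1}\ot1)\cup_{l+1},\qquad Y_l=(\xi'\ot1)\cup_l=(1\ot s_{1,l})\cup_{l+1}.
\]
Let $g_{a,b}$ be the right side of \eqref{W6}. The two formulas show that $(s_{a-1,1}\ot1)g_{a,b}$ and $(1\ot s_{1,b})g_{a-1,b+1}$ are both equal to
\[
\sum_{i,j}(E^{(i)}\ot1\ot E^{(j)})\big(p^{i(j+1)}X_\bullet+p^{(i+1)j}Y_\bullet\big),
\]
where the subscripts are determined by the degrees. We have $g_{0,2r}=\omega_r$, and $s_{a-1,1}$ is injective. So \eqref{W6} follows from coassociativity by induction on $a$.

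The case $a=1$ reads $s_{1,2r-1}\omega_r=(1\ot E^{(r-1)})\cup_1$. By induction on $r$, the vector $\sigma_{2r}\omega_r$ has coefficients in $\cA$. By Lemma \ref{flat}, $\omega_r$ is defined over $\cA$.

\emph{Relation \eqref{W5}.} Put $\gamma=(1-p)p^{n+1}$ and $\sB_{a,b}=m_{a,b}s_{a,b}$. Define $\iota=(1\ot\cap_1)(s_{k-1,1}\ot1)\colon\Lambda^k\ot V\to\Lambda^{k-1}$. Relation \eqref{W2} gives
\begin{align}
\iota\,(m_{k-1,1}\ot1)&=1\ot\cap_1+m(\iota\ot1)(1\ot t\beta^{-1}),\label{iota1}\\
F\,m_{1,k}&=m(1\ot F)+p^{-n-1}\,\iota\,c_{1,k}.\label{iota2}
\end{align}
For the second identity we used $F=(1\ot\omega^*)s$ and $\cap_1c=p^{n+1}\cap_1$. We claim that
\begin{equation}\label{thick}
t^k\,m_{1,k}\,\beta_{1,k}^{-1}=m_{k,1}-(1-p)E\iota .
\end{equation}
For $k=1$ this is in \eqref{omega}. For $k>1$, precompose the left side with the surjection $m_{k-1,1}\ot1$. By induction the result is
\[
m(1\ot t\,m\beta^{-1})-(1-p)E\,m(\iota\ot1)(1\ot t\beta^{-1}),
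\]
and \eqref{omega} and \eqref{iota1} finish the step. Composing \eqref{thick} with $c_{1,k}$ and using \eqref{iota2} gives
\[
m_{k,1}c_{1,k}=p^k\,m_{1,k}+\gamma\big(EF\,m_{1,k}-m_{1,k}(1\ot EF)\big).
\]
By \eqref{W2} we have $\sB_{k,1}m_{1,k}=m_{1,k}(1\ot\sB_{k-1,1})+m_{k,1}c_{1,k}$. Induction on $k$, followed by rotation, yields
\begin{equation}\label{thinbigon}
\sB_{k,1}=\sB_{1,k}=\qn{k+1}+\gamma EF .
\end{equation}

Now split $a+1+b$ into $(a,1,b)$ and merge it again. Computing this in two ways with \eqref{thinbigon} gives
\begin{equation}\label{rec}
\qn{a+1}\sB_{a+1,b}+\gamma E\,\sB_{a-1,b}F=\qn{b+1}\sB_{a,b+1}+\gamma E\,\sB_{a,b-1}F .
\end{equation}
This recursion and $\sB_{0,b}=1$ determine all the $\sB_{a,b}$. The right side of \eqref{W5} is
\[
\sum_j\frac{\gamma^j}{\qn{j}!}\qb{a+b-2j}{a-j}E^jF^j .
\]
To see that it satisfies \eqref{rec}, compare coefficients of $E^jF^j$. With $x=a-j$, $y=b-j$ and $h=x+y+1$, we need
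\[
\qn{x+j+1}\qb{h}{x+1}+\qn{j}\qb{h}{x}=\qn{y+j+1}\qb{h}{x}+\qn{j}\qb{h}{x+1},
\]
where binomials out of range are zero. This follows from $\qn{u+j}=\qn{j}+p^j\qn{u}$ and $\qn{x+1}\qb{h}{x+1}=\qn{y+1}\qb{h}{x}$.

\emph{Relation \eqref{W4}.} Expand $FE=(\omega^*\ot1)s_{2,k}m_{2,k}(\omega\ot1)$ by \eqref{W2}. The middle term contains a curl, which together with its factor $t$ contributes $p^{-n}$. Using \eqref{thinbigon}, we find
\[
FE\,1_k=\qn{-n}+p^{-n}\sB_{1,k-1}+p^2EF=\qn{k-n}+p\,EF .
\]
Induction on $b$ gives $FE^{(b)}1_k=p^bE^{(b)}F+\qn{k-n+b-1}E^{(b-1)}$, which is the case $a=1$. To pass from $a$ to $a+1$, apply $F$ to both sides of \eqref{W4}. With $h=k-n+b-a$ and $x=a+1-l$, the identity needed is
\[
\qn{x}\qb{h+l-1}{l}+p^x\qn{h-1-x}\qb{h+l-2}{l-1}=\qn{x+l}\qb{h+l-2}{l}.
\]
It follows from $p^x\qn{h-1-x}=\qn{h-1}-\qn{x}$, the Pascal rule, and $\qn{h-1}\qb{h+l-2}{l-1}=\qn{l}\qb{h+l-2}{l}$.
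\end{proof}

\begin{lemma}\label{omeganonzero}
Over any field, if $r\le n$ then $\omega_r=\sum_Zc_Z\,v_{-Z}v_Z$, where $Z$ runs over the $r$-element subsets of $[n]$ and every $c_Z$ is nonzero.
\end{lemma}
\begin{proof}
The vector $\omega_r$ has weight zero, so it has an expansion of this form. In \eqref{W6} with $a=b=r$, only the term $\cup_r$ has a component of weight $(\varpi_r,-\varpi_r)$, and that component is nonzero. So $\omega_r\ne0$. Suppose that $i<n$, $i\in Z$ and $i+1\notin Z$, and let $Z'$ be $Z$ with $i$ replaced by $i+1$. The coefficient of $v_{-Z}v_{Z'}$ in $f_i\omega_r=0$ shows that $c_Z\doteq c_{Z'}$. These moves connect all the $r$-element subsets.
\end{proof}

\subsection{Background on Tilting Modules}
Let $\kk$ be a field and let $q\in\kk^\times$. A finite dimensional $U^\kk$-module is \emph{tilting} if it has both a Weyl filtration and a dual Weyl filtration. We use the following facts, which hold for all $\kk$ and $q$. See \cite{APW,RH,Kan} and \cite[Chapters E and H]{JanA}, or the summaries in \cite{Bod,BTHowe}.
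\begin{enumerate}
\item The weights of a finite dimensional module are stable under the Weyl group. A finite dimensional module generated by a highest weight vector of weight $\lambda$ is a quotient of the Weyl module $\Delta(\lambda)$, which has the character of $V(\lambda)$.
\item Tensor products and direct summands of tilting modules are tilting.
\item For tilting modules, $\dim\Hom(T,T')=\sum_\lambda(T:\Delta(\lambda))(T':\Delta(\lambda))$.
\item The indecomposable tilting modules $T(\lambda)$ are classified by their highest weights, and $T(\lambda)$ is a summand of every tilting module with highest weight $\lambda$.
\end{enumerate}

The next result is due to Bodish and Tubbenhauer \cite{BTHowe}. We include a short proof for our model of $\Lambda$.

\begin{lemma}\label{tilting}
The module $M=\kk\ot\Lambda^k$ is tilting.
\end{lemma}
\begin{proof}
Since $M$ is self-dual, it suffices to find a Weyl filtration. The dominant weights of $M$ are the $\varpi_l$ with $l\equiv k\pmod 2$ and $0\le l\le\min(k,2n-k)$. As in the classical case, the character of $M$ is the sum of the Weyl characters of these $\varpi_l$.

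Let $M_l$ be the submodule generated by the weight spaces $\varpi_{l'}$ with $l'\geq l$. Then $\varpi_l$ is the highest weight of $M/M_{l+2}$. This weight space is spanned by the vectors $v_{[l]\cup Z}v_{-Z}$ with $Z\subset[n]\setminus[l]$ and $|Z|=(k-l)/2$. Let $Z$ and $Z'$ be related as in the proof of Lemma \ref{omeganonzero}. The vector $v_{[l]\cup Z}v_{-Z'}$ has weight greater than $\varpi_l$, so it is zero in $M/M_{l+2}$. Applying $f_i$ to it shows that the vectors attached to $Z$ and $Z'$ are unit multiples of each other in this quotient.

So $M_l/M_{l+2}$ is generated by at most one highest weight vector, and it is a quotient of $\Delta(\varpi_l)$. Comparing dimensions shows that it equals $\Delta(\varpi_l)$.
\end{proof}

\begin{cor}\label{dimhom}
Over any field, $\dim\Hom_{U^\kk}(\Lambda(\ua),\Lambda(\ub))=d(\ua,\ub)$.
\end{cor}
\begin{proof}
Both modules are tilting and have the classical characters, so this follows from (3).
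\end{proof}

\subsection{The Image of the Evaluation Functor}
The following is proved in Section \ref{sec:indep}.

\begin{thm}\label{indep}
Over any field and for any $q\neq0$, the images under $\Xi$ of the double ladders from $\ua$ to $\ub$ are linearly independent.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bases}]
Put $H=\Hom_\cW(\ua,\ub)$ and $d=d(\ua,\ub)$. By Theorem \ref{span} and Lemma \ref{count}, $H$ is spanned by $d$ admissible webs. By Theorem \ref{indep}, over every field the $d$ double ladders have independent images. By Corollary \ref{dimhom} the target of $\Xi$ has dimension $d$. So $\Xi$ is bijective on $\kk\ot H$ for every field $\kk$, and both families are bases of $\kk\ot H$.

Taking $\kk=\mathbb{Q}(q)$ shows that the admissible webs are an $\cA$-basis of $H$. The matrix expressing the double ladders in this basis is invertible modulo every maximal ideal, so it is invertible. This proves Theorem \ref{bases}.

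Let $M$ be the module of weight preserving $\cA$-linear maps $\Lambda(\ua)\to\Lambda(\ub)$. Commutators with the divided powers of the $e_i$ and $f_i$, of which only finitely many act nontrivially, give a map $M\to M'$ of finite free $\cA$-modules. For any $R$, the kernel of $R\ot M\to R\ot M'$ is the space of $U^R$-maps. We have shown that $0\to H\to M\to M'$ is exact after base change to any field.

A map of finite projective modules that is injective modulo every maximal ideal is split injective. Apply this first to $H\to M$ and then to $M/H\to M'$. It follows that the sequence stays exact after any base change. So $\Xi$ is fully faithful over $R$, and it is surjective on objects by definition.

Over a field, every $\Lambda(\ua)$ is tilting by Lemma \ref{tilting}. The module $\Lambda(\ux_\lambda)$ has highest weight $\lambda$, so it contains $T(\lambda)$ as a summand. This proves the last claim of Theorem \ref{main}.
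\end{proof}

\section{Admissible Webs Span}\label{sec:span}

\subsection{Outline of the Argument}
In this section we prove Theorem \ref{span}. We filter $\cW$ by a weighted count of vertices, and show that crossings can be switched modulo lower terms. This lets us prove that the $x_G$ span, with $G$ running over all graphs. We then use \eqref{W7} to remove the graphs that are not admissible. From Section \ref{sec:eval} we use only the results of Sections \ref{sec:objects}--\ref{sec:rels}.

We draw $E^{(r)}\colon k\to k+2r$, for $r>0$, as a \emph{dot} on a strand. Its \emph{thick side} is the one labeled $k+2r$. Then $F^{(r)}$ is the same dot upside down, and $\omega_r$ is a dot whose thin side has label $0$.

\begin{defn}
The \emph{complexity} of a diagram is the sum of $2ab$ for each crossing of strands labeled $a$ and $b$, and $ab$ for each trivalent vertex with labels $a$, $b$ and $a+b$. Dots, cups and caps contribute nothing. Let $\cF_d$ be the span of the diagrams of complexity at most $d$, and let $\|G\|$ be the complexity of $x_G$.
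\end{defn}

Complexity is additive under composition and tensor product. It is unchanged by isotopy, by \eqref{W1}, and by sliding a trivalent vertex through a crossing. In \eqref{W2}, the complexity of the term indexed by $(x,y,z,w)$ is that of the left side minus $2xw$.

\subsection{Local Reductions}
Let $Z^j\subset\End(k)$ be the span of the $E^{(i)}F^{(i)}$ with $i\ge j$. Its elements are fixed by rotation, and $E^{(j)}Z^iF^{(j)}\subset Z^{i+j}$ by \eqref{slide}.

\begin{lemma}\label{twist}
We have $m\beta^{\pm1}=z\,m\,(z'\ot z'')$ for some $z,z',z''\in\cA^\times+Z^1$.
\end{lemma}
\begin{proof}
By \eqref{W1}, its rotation and \eqref{W2}, the objects $k\geq0$ form a connected graded bialgebra for the braiding $c=t^{ab}\beta$. So it has an antipode, defined by $S_0=1$ and $\sum_{a+b=k}m_{a,b}(S_a\ot1)s_{a,b}=0$ for $k>0$. An antipode in a braided category reverses products \cite{Maj}:
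\begin{equation}\label{anti}
S\,m_{a,b}=t^{ab}\,m_{b,a}\,\beta_{a,b}\,(S\ot S).
\end{equation}
It is therefore enough to show that $S_k$ is invertible, and that $S_k^{\pm1}\in\cA^\times+Z^1$.

By \eqref{slide} and \eqref{W5}, $m(E^{(j)}F^{(j)}\ot1)s=E^{(j)}\,ms\,F^{(j)}$ lies in $Z^j$. Moreover $m_{a,b}s_{a,b}\in\qb{a+b}{a}+Z^1$. Induction and the $p$-binomial theorem give $S_k\in(-1)^kp^{k(k-1)/2}+Z^1$.

By \eqref{W3} and \eqref{W4}, $S\omega_j=\theta_j\omega_j$ for some $\theta_j\in\cA$. We claim that $\theta_j$ can be taken to be a unit. This is clear for $j>n$. For $j\leq n$, apply $\Xi$. In $\Lambda$ we have $S\omega=-\omega+m\cup_1=p^{n+1}\omega$, so by \eqref{anti} $S$ multiplies $\omega^j$ by a power of $p$. Since $\omega_j\ne0$ in the free module $\Lambda^{2j}$, the claim follows.

Now \eqref{anti} and \eqref{W3} give $SE^{(j)}\doteq E^{(j)}S$. Hence $S\,E^{(j)}F^{(j)}\doteq E^{(j)}F^{(j)}$ modulo $Z^{j+1}$. Since $Z^j=0$ for large $j$, there is $S'\in\cA^\times+Z^1$ with $SS'=1$. Rotating this equation gives $S'S=1$.
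\end{proof}

\begin{lemma}\label{local}
Let $a,b\geq1$.
\begin{enumerate}
\item If the thick side of a dot is adjacent to a crossing or a trivalent vertex in a diagram of complexity $d$, then the diagram lies in $\cF_{d-1}$.
\item On $a\ot b$ we have $m\beta^{\pm1}\doteq m_{a,b}$ modulo $\cF_{ab-1}$.
\item We have $\beta_{a,b}\doteq\beta_{b,a}^{-1}$ modulo $\cF_{2ab-1}$.
\item The bigon $m_{a,b}s_{a,b}$, the monogon $m_{a,a}\cup_a$ and the curls $\beta^{\pm1}\cup_a$ lie in $\cF_0$.
\item A closed component with no crossings and no trivalent vertices is a scalar in $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At a crossing, slide the dot through, so that the crossing lies on its thin side. At a thin leg of a vertex, use \eqref{slide}. It remains to treat $s_{a,b}E^{(r)}$ with $r>0$. Expand it by \eqref{W2} and \eqref{W6}, and slide the crossing around the cup. The result is a combination of terms
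\[
(E^{(i)}\ot E^{(j)})(m\beta^{-1}\ot m_{k,y})(1_x\ot\cup_k\ot1_y)\,s_{x,y},
\]
with $a=2i+k+x$, $b=2j+k+y$ and $i+j+k=r$. By Lemma \ref{twist} such a term lies in $\cF_{kx+ky+xy}$. Since $r,a,b>0$, we have $kx+ky+xy<ab$.

(2) This follows from Lemma \ref{twist} and (1).

(3) By \eqref{W2}, $s_{b,a}m_{a,b}\doteq\beta_{a,b}$ modulo $\cF_{2ab-1}$. Next expand $s_{a,b}m_{a,b}$ by \eqref{W2}, compose with $\beta_{b,a}^{-1}$, and slide this crossing down through the merges. With $x=a-y$ and $w=b-y$, we get
\[
\beta_{b,a}^{-1}s_{a,b}m_{a,b}=\sum_yt^{y^2}(m\ot m)(1\ot\beta_{w,x}^{-1}\ot1)(\beta^{-1}s_{x,y}\ot\beta^{-1}s_{y,w}).
\]
The term $y=0$ is $\beta_{b,a}^{-1}$. By the rotation of Lemma \ref{twist}, the general term lies in $\cF_{2(ab-y^2)}$. By the rotation of (2), the left side is a unit multiple of $s_{b,a}m_{a,b}$ modulo $\cF_{2ab-1}$.

(4) For the bigon, use \eqref{W5}. For the other two, write \eqref{W6} as
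\begin{equation}\label{cup}
\cup_a=s_{a,a}\omega_a-\sum_{i>0}p^{i^2}(E^{(i)}\ot E^{(i)})\cup_{a-2i}.
\end{equation}
We have $Z^0\omega_a\subset\cA\omega_a$. So \eqref{W5}, \eqref{slide} and induction on $a$ give $m_{a,a}\cup_a\in\cA\omega_a$. By Lemma \ref{twist}, $\beta^{\pm1}s_{a,a}\omega_a$ is a multiple of $(z\ot z')s_{a,a}\omega_a$ with $z,z'\in Z^0$, and this lies in $\cF_0$ by \eqref{W6}. Induction on $a$ in \eqref{cup} now handles the curls.

(5) Using the braiding, we may move everything else out of the interior of the component. The component is a circle carrying dots, where we allow arcs labeled $0$. Suppose that one of its arcs has label $l$. Rewrite the word of dots as a combination of the $E^{(j)}F^{(j)}1_l$. For $j>0$ the resulting circle has an arc labeled $l-2j$. By induction, the component is a combination of undotted circles with labels at most $l$.

Finally, apply $\cap_a$ to \eqref{cup}. The first term is a scalar, because $\cap_as_{a,a}\in\cA\omega_a^*$ by the proof of (4). The other terms are circles having an arc with label less than $a$. So we may induct on $a$.
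\end{proof}

\subsection{Reduction to Graphs}
A \emph{tangle form} is a diagram with source $\emptyset$ that consists of a labeled tangle followed by merges. Thus each of its boundary points is the root of a tree of merges. By \eqref{W1}, the shape of the tree does not matter.

\begin{lemma}\label{tangleform}
A diagram with source $\emptyset$, with no dots and of complexity $d$, is a linear combination of tangle forms of complexity at most $d$.
\end{lemma}
\begin{proof}
We show that placing a generator of complexity $e'$ on top of a tangle form of complexity $e$ gives a combination of tangle forms of complexity at most $e+e'$. For merges and cups this is clear. For a crossing, slide the merges up through it.

For a split of a strand labeled $k$, we induct on $k$. If the tree below the split has a merge at its root, apply \eqref{W2}. The new splits are applied to labels smaller than $k$. Otherwise the split sits at the end of a strand of the tangle. Slide it along this strand to the other end, where it becomes a merge. This doubles the strand and preserves complexity.

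For a cap labeled $k$, we again induct on $k$. If one of the two trees has a merge at its root, slide that merge over the cap. This produces a split followed by two caps with smaller labels. Otherwise the cap becomes part of the tangle.
\end{proof}

\begin{prop}\label{graphs}
Every element of $\cF_d\Hom(\emptyset,\ua)$ is a combination of webs $x_G$ with $\|G\|\le d$.
\end{prop}
\begin{proof}
We induct on $d$. Take a diagram of complexity $d$ and work modulo $\cF_{d-1}$, where $\cF_{-1}=0$.

\emph{Step 1: dots.} Cut the diagram at its crossings and trivalent vertices. Closed pieces are scalars, by Lemma \ref{local}(5). On each other piece, rewrite the word of dots in terms of words $E^{(i)}F^{(j)}$. The thick side of each remaining dot then faces an end of the piece. By Lemma \ref{local}(1), we may discard the diagram unless all these ends are on the boundary. So the diagram is $E^{(r_1)}\ot\dots\ot E^{(r_N)}$ applied to a diagram with no dots. By Lemma \ref{tangleform}, we may assume that the latter is a tangle form of complexity $d$.

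\emph{Step 2: the tangle.} Call a tangle \emph{minimal} if its closed components are free of crossings, no arc crosses itself, and any two arcs cross at most once. By Lemma \ref{local}(3), we may switch crossings at the cost of a unit. So we may assume that the tangle is descending: its components lie at different heights, and each one descends steadily from a base point.

As in the standard spanning argument for the BMW algebra \cite{Mor}, a descending tangle is regularly isotopic to a minimal tangle with curls inserted. Curls lie in $\cF_0$, so we may discard the diagram unless the tangle was already minimal. We remove the closed components, which are scalars. Two minimal tangles with the same ends, whose arcs lie at the same heights, are equal in $\cW$, since each arc can be moved within its own level. So, up to a unit, we may replace our tangle by any minimal tangle with the same ends.

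\emph{Step 3: the trees.} Consider two adjacent ends of the tangle that belong to the same tree. If they are the two ends of one arc, choose the tangle so that this arc is a small cup. If their arcs cross, choose it so that this crossing is at the top. After rebracketing the tree, we see $m\cup$ or $m\beta^{\pm1}$, and Lemma \ref{local} lets us discard the diagram.

So assume that neither case occurs. Then no arc has both ends in one tree, since a shortest such arc would have adjacent ends or would cross its neighbor. The far ends of the arcs leaving a given tree are therefore in monotone order, and no two of these arcs cross.

Suppose that two arcs join the same pair of trees. Then some two such arcs are adjacent at both ends, and we may choose the tangle so that they are parallel. Sliding one merge along them creates a bigon, and we discard the diagram by Lemma \ref{local}(4). What remains is a unit multiple of some $x_G$ with $\|G\|=d$.
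\end{proof}

\subsection{Straightening}
Let $\cL\subset\Hom(\emptyset,\ua)$ be the span of the morphisms $(1\ot E^{(j)}\ot1)\circ g$, where $j>0$, the dot is at any boundary point, and $g$ is arbitrary. By Proposition \ref{graphs} and \eqref{slide}, $\cL$ is spanned by the $x_H$ such that $H$ has a loop.

A \emph{layered web} is a tangle form whose tangle consists of arcs without self-crossings, lying at different heights, each of which joins two different trees. Several arcs may join the same two trees. For edges $e,f$ that are not loops, let $\chi(e,f)$ be $2$ if they interlace, and the number of their common endpoints otherwise.

\begin{lemma}\label{layered}
Modulo $\cL$, a layered web is a unit multiple of a layered web with the same arcs and of complexity $\sum\chi(e,f)w_ew_f$. Here the sum is over unordered pairs of distinct arcs, and $w_e$ is the label of $e$. In the new web two arcs cross once if they interlace, and otherwise not at all.
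\end{lemma}
\begin{proof}
By Lemma \ref{twist} and \eqref{slide}, $m\beta^{\pm1}$ is a unit multiple of $m$, plus terms with some $E^{(j)}$, $j>0$, on top. Such a dot slides up through the rest of the tree. So modulo $\cL$ we may exchange two adjacent ends in a tree, by inserting the crossing dictated by their heights. Reorder the ends in this way so that arcs with a common tree need not cross. Then move each arc within its own level to obtain a minimal tangle.
\end{proof}

Morphisms $y\colon\emptyset\to\ua$ and $z\colon\emptyset\to\ub$, with $N$ boundary points each and with zero labels allowed, have a product $y\cdot z\colon\emptyset\to\ua+\ub$. It is formed by interleaving their legs using $c$ and merging corresponding legs. The submodules $\cL$ form an ideal for this product. A product of layered webs is a unit multiple of a layered web. Let $s_{\ub}$ denote the iterated split with target $\ub$. By \eqref{W2}, these splits together form an algebra map.

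\begin{lemma}\label{pfaffian}
Modulo $\cL$ we have $s_{\ub}\,\omega_r=\sum_Hy_H$. The sum is over the loopless graphs $H$ of degree $\ub$, and $y_H$ is a unit multiple of a layered web having one arc labeled $H_{ij}$ for each $H_{ij}>0$.
\end{lemma}
\begin{proof}
We induct on $N$. For $N=1$ the statement says that $\omega_r\in\cL$ when $r>0$. For $N>1$, split off $b_1$ by \eqref{W6}. Modulo $\cL$ only the term with $i=0$ survives, and it is $(1\ot m)(\cup_{b_1}\ot\omega_{r-b_1})$. Applying the remaining splits gives
\[
\sum_{\ub'+\ub''=(b_2,\dots,b_N)}\big((1\ot s_{\ub'})\cup_{b_1}\big)\cdot\big(1_\emptyset\ot s_{\ub''}\,\omega_{r-b_1}\big).
\]
The first factor is the planar web of the star that joins vertex $1$ to the other vertices with multiplicities $\ub'$. Apply the inductive hypothesis to the second factor.
\end{proof}

For a loopless graph $H$ and an edge $f$, let $\sep_f(H)$ be the number of edges of $H$ that interlace $f$, counted with multiplicity.

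\begin{lemma}\label{extremal}
Let $C\neq H$ be loopless graphs of the same degree $\ub$, and suppose that the edges of $C$ meet pairwise. Then $\|H\|<\|C\|$, and $\sep_f(H)\le\sep_f(C)$ for every $f=ij$ with $i<j$.
\end{lemma}
\begin{proof}
Regard an edge of multiplicity $w$ as $w$ separate edges, and let $r$ be the total number of edges. Then $\|H\|+\sum_v\binom{b_v}{2}$ is twice the number of pairs of edges of $H$ that meet. By \eqref{chain}, $C$ is the only graph of degree $\ub$ in which all pairs meet. This proves the first claim.

Let $I$ be the set of vertices strictly between $i$ and $j$, and let $O$ be the set of vertices outside the interval $[i,j]$. An edge interlaces $f$ exactly when it joins $I$ to $O$. If every edge of $C$ with an end in $I$ has its other end in $O$, then $\sep_f(C)=\sum_{v\in I}b_v\geq\sep_f(H)$. The same holds with $I$ and $O$ exchanged.

Otherwise $C$ has an edge $e$ that touches $I$ but not $O$, and an edge $e'$ that touches $O$ but not $I$. These do not interlace, so they share an endpoint $v\in\{i,j\}$. An edge of $C$ that avoids $v$ has an end in $I$, because it meets $e$. It has an end in $O$, because it meets $e'$. So $\sep_f(C)=r-b_v$. Since $H$ has no loops, exactly $b_v$ of its edges contain $v$, and so $\sep_f(H)\le r-b_v$.
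\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
By Proposition \ref{graphs}, the $x_G$ span $\Hom(\emptyset,\ua)$. Suppose that $G$ is not admissible. We write $x_G$ as a combination of webs $x_H$, where $H$ either has more loops than $G$, or has as many loops and satisfies $\|H\|<\|G\|$. There are finitely many graphs of degree $\ua$, so this suffices. Choose $n+1$ edges of $G$ that meet pairwise.

\emph{Case 1: one of these edges is a loop, say at $i$.} Then all of them contain $i$. So $\rho+k>n$, where $\rho=G_{ii}$ and $k$ is the degree of $i$ in $G_0$. Apply \eqref{W6} to $\omega_{\rho+k}=0$, with $a=2\rho+k$ and $b=k$, and bend down the right leg. This gives
\[
E^{(\rho)}1_k=-\sum_{j>0}p^{(\rho+j)j}E^{(\rho+j)}F^{(j)}1_k .
\]
Substitute this into $x_G$, and expand the part below the $E$'s by Proposition \ref{graphs}. Every graph that appears has more loops than $G$.

\emph{Case 2: none of these edges is a loop.} It is enough to show that
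\begin{equation}\label{goal}
x_{G_0}\in\cL+\cF_{\|G_0\|-1},
\end{equation}
for we can then apply $\bigotimes_iE^{(G_{ii})}$ and use Proposition \ref{graphs}. Write $G_0=G'+C$, where $C$ consists of the chosen edges with their full multiplicities in $G_0$. So $G'$ and $C$ have no edge in common, and $C$ has $r>n$ edges, which meet pairwise. Let $\ub$ be the degree of $C$, and let $y'$ be a layered web with one arc for each distinct edge of $G'$, labeled by its multiplicity. By \eqref{W7} and Lemma \ref{pfaffian},
\[
0=y'\cdot s_{\ub}\,\omega_r\equiv\sum_Hy'\cdot y_H\pmod{\cL}.
\]
By Lemma \ref{layered}, the term indexed by $H$ is, modulo $\cL$, a unit multiple of a web of complexity
\[
\|G'\|+\|H\|+\sum_{i<j}G'_{ij}\big(b_i+b_j+2\sep_{ij}(H)\big).
\]
For $H=C$ this number is $\|G_0\|$. In that case the web is a unit multiple of $x_{G_0}$ modulo $\cF_{\|G_0\|-1}$, by Step 2 of the proof of Proposition \ref{graphs}. For $H\ne C$ the number is strictly smaller, by Lemma \ref{extremal}. This proves \eqref{goal}.
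\end{proof}

\section{Double Ladders are Linearly Independent}\label{sec:indep}

\subsection{Outline of the Argument}
We now prove Theorem \ref{indep}. Throughout this section we work over a field $\kk$, and we use the same notation for a web and for its image under $\Xi$. Every weight of $\Lambda(\ux_\lambda)$ is at most $\lambda$, and the $\lambda$ weight space is spanned by
\[
v_\lambda^+=v_{[\lambda'_1]}\ot v_{[\lambda'_2]}\ot\cdots .
\]
So a light ladder ending in $\ux_\lambda$ defines a linear functional on the $\lambda$ weight space of its source. As in \cite{Elias,Bod}, we reduce the independence of these functionals to the case of a single step. Unlike there, the weight spaces of our generating objects may have dimension greater than one, so several steps may join the same two partitions.

\subsection{Pairing Vectors and Elementary Light Ladders}

\begin{lemma}\label{updown}
If $\lambda=\kappa+\epsilon_A$, then $\mathsf{u}_\kappa^\lambda(v_\kappa^+\ot v_A)\doteq v_\lambda^+$ and $\mathsf{d}_\lambda^\kappa(v_\lambda^+\ot v_{-A})\doteq v_\kappa^+$.
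\end{lemma}
\begin{proof}
Put $A_c=[\lambda'_c]\setminus[\kappa'_c]$, so that $A$ is the disjoint union of the $A_c$. For $i<j$ in $[n]$ we have $\beta(v_i\ot v_j)=v_j\ot v_i$. Hence any iterated split of a vector $v_D$ is a sum of tensors $v_{D_1}\ot v_{D_2}\ot\cdots$ with unit coefficients, one for each ordered partition of $D$ into sets of the given sizes.

Consider $\mathsf{u}$. The left input of each crossing is a highest weight vector $v_{[\kappa'_c]}$. By \eqref{tri}, the crossing acts as a unit times the flip. The output has weight $\lambda$, so only the term with $D_c=A_c$ for all $c$ contributes. This proves the first claim.

Consider $\tilde{\mathsf{u}}$. The strand $\kappa'_c$ is now the right input of its crossings, so by \eqref{tri} its weight never increases. The component of $\tilde{\mathsf{u}}(v_\lambda^+)$ in $v_\kappa^+\ot\Lambda^{|A|}$ therefore comes only from the terms $v_{[\kappa'_c]}\ot v_{A_c}$ of the splits, and from the leading terms of the crossings. It is a unit multiple of $v_\kappa^+\ot v_A$. The vectors $v_A$ and $v_{-A}$ span opposite weight spaces of $\Lambda^{|A|}$, so they pair to a unit. This proves the second claim.
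\end{proof}

Fix $\mu$, $\lambda$ and $k$. For a $k$-step $(\kappa,r)$ from $\mu$ to $\lambda$, define a functional $\psi_{\kappa,r}$ on the $\lambda-\mu$ weight space of $\Lambda^k$ by
\[
L_{\kappa,r}(v_\mu^+\ot y)=\psi_{\kappa,r}(y)\,v_\lambda^+ .
\]

\begin{prop}\label{onestep}
The functionals $\psi_{\kappa,r}$ are linearly independent.
\end{prop}
\begin{proof}
Write $\mu=\kappa+\epsilon_B$ and $\lambda=\kappa+\epsilon_A$, with $|B|=b$ and $|A|=a$. For $D\subset[n]$ let $\Sigma D$ be the sum of its elements.

Expand $s_{b,a}F^{(r)}y$ as a sum of tensors $y_1\ot y_2$ of weight vectors. We have $\mathsf{d}_\mu^\kappa(v_\mu^+\ot y_1)=0$ unless $\wt y_1\le-\epsilon_B$. The coordinates of a weight of $\Lambda^b$ have sum at least $-b$. So this inequality forces $y_1$ to be a multiple of $v_{-B'}$, where $|B'|=b$, and where either $B'=B$ or $\Sigma B'<\Sigma B$. The coordinates of $\wt y_2$ then have sum $a$. So $y_2$ is a multiple of $v_{A'}$, where $A'$ is determined by $\epsilon_{A'}-\epsilon_{B'}=\epsilon_A-\epsilon_B$.

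The rotation of $s_{b,a}F^{(r)}$ is $E^{(r)}m_{a,b}$. So the coefficient of $v_{-B'}\ot v_{A'}$ in $s_{b,a}F^{(r)}y$ is a unit multiple of $\cap_k(v_{-A'}\,\omega_r\,v_{B'}\ot y)$. Therefore $\psi_{\kappa,r}=\cap_k(z_{\kappa,r}\ot-)$, where
\[
z_{\kappa,r}=\sum_{B'}\gamma_{B'}\,v_{-A'}\,\omega_r\,v_{B'}
\]
for some scalars $\gamma_{B'}$. By Lemma \ref{updown}, $\gamma_B\ne0$.

By Lemmas \ref{flat} and \ref{omeganonzero}, $v_{-A'}\omega_rv_{B'}$ is a combination, with nonzero coefficients, of the basis vectors $v_{-(A'\cup Z)}v_{B'\cup Z}$, where $|Z|=r$ and $Z$ is disjoint from $A'\cup B'$. Let $Z_r=\{n-r+1,\dots,n\}$. Since $r\le n-\max(\ell(\mu),\ell(\lambda))$, this set is disjoint from $A\cup B$. So among the basis vectors $v_{-D'}v_D$ occurring in $z_{\kappa,r}$, exactly one maximizes $\Sigma D$, and it has $D=B\cup Z_r$.

This set determines the step, because $B=D\cap[\ell(\mu)]$. So the $z_{\kappa,r}$ have distinct leading terms and are linearly independent. Since $\cap_k$ is perfect, the proposition follows.
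\end{proof}

\subsection{Pairing Vectors and Light Ladders}
For $P\in\cP(\ua,\lambda)$, define a functional $\phi_P$ on the $\lambda$ weight space of $\Lambda(\ua)$ by $LL_P(x)=\phi_P(x)v_\lambda^+$.

\begin{prop}\label{ladders}
The functionals $\phi_P$, for $P\in\cP(\ua,\lambda)$, are linearly independent.
\end{prop}
\begin{proof}
We induct on the length $N$ of $\ua$. Suppose that $\sum c_P\phi_P=0$ is a nontrivial relation. Among the next to last partitions of the paths with $c_P\ne0$, choose a maximal one, $\mu$. Evaluate the relation on $x\ot y$, where $x\in\Lambda(a_1,\dots,a_{N-1})$ has weight $\mu$ and $y\in\Lambda^{a_N}$ has weight $\lambda-\mu$.

Let $P$ be $P'$ followed by $(\kappa,r)$, with $c_P\neq0$. If $P'$ ends at a partition $\tilde\mu\neq\mu$, then $\mu$ is not a weight of $\Lambda(\ux_{\tilde\mu})$, so $LL_{P'}(x)=0$. If $P'$ ends at $\mu$, then $\phi_P(x\ot y)=\phi_{P'}(x)\psi_{\kappa,r}(y)$. These products are independent, by induction and Proposition \ref{onestep}. This is a contradiction.
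\end{proof}

\begin{cor}\label{rotated}
The vectors $LL_Q^*N_\lambda(v_\lambda^+)$, for $Q\in\cP(\ub^{\rev},\lambda)$, are linearly independent.
\end{cor}
\begin{proof}
Let $v^-$ span the $-\lambda$ weight space of $\Lambda(\ux_\lambda^{\rev})$. Pairing with $LL_Q^*(v^-)$ is a nonzero multiple of $\phi_Q$, so the vectors $LL_Q^*(v^-)$ are independent. Since $N_\lambda$ is invertible, $N_\lambda v_\lambda^+$ is a nonzero vector of weight $\lambda$. The submodule it generates has $-\lambda$ as a weight, and so contains $v^-$. Hence a combination of the maps $LL_Q^*$ that kills $N_\lambda v_\lambda^+$ also kills $v^-$, and must be trivial.
\end{proof}

\subsection{Proof of Linear Independence}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose that there is a nontrivial relation
\[
\sum_\lambda\sum_{P,Q}c_{P,Q}\,LL_Q^*N_\lambda LL_P=0 .
\]
Choose $\lambda$ maximal among the partitions that occur with a nonzero coefficient. Evaluate the relation on a vector $x$ of weight $\lambda$. The terms for the other partitions vanish for weight reasons, and we are left with
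\[
\sum_Q\Big(\sum_Pc_{P,Q}\,\phi_P(x)\Big)LL_Q^*N_\lambda(v_\lambda^+)=0 .
\]
By Corollary \ref{rotated}, each inner sum is zero for all $x$. By Proposition \ref{ladders}, all the coefficients $c_{P,Q}$ attached to $\lambda$ are zero, contrary to the choice of $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~M. Adamovich and G.~L. Rybnikov, Tilting modules for classical groups and Howe duality in positive characteristic, \emph{Transform. Groups} 1 (1996).

\bibitem{APW} H.~H. Andersen, P.~Polo and K.~Wen, Representations of quantum algebras, \emph{Invent. Math.} 104 (1991).

\bibitem{Bod} E.~Bodish, Web calculus and tilting modules in type $C_2$, arXiv:2009.13786.

\bibitem{BER} E.~Bodish, B.~Elias and D.~E.~V. Rose, Type $B$ webs, arXiv:2607.13252.

\bibitem{BERT} E.~Bodish, B.~Elias, D.~E.~V. Rose and L.~Tatham, Type $C$ webs, arXiv:2103.14997.

\bibitem{BTHowe} E.~Bodish and D.~Tubbenhauer, On a symplectic quantum Howe duality, arXiv:2303.04264.

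\bibitem{BTOrth} E.~Bodish and D.~Tubbenhauer, Orthogonal webs and semisimplification, arXiv:2401.00704.

\bibitem{Bru} J.~Brundan, The $q$-Schur category and polynomial tilting modules for quantum $GL_n$, \emph{Pacific J. Math.} 336 (2025).

\bibitem{BEEO} J.~Brundan, I.~Entova-Aizenbud, P.~Etingof and V.~Ostrik, Semisimplification of the category of tilting modules for $GL_n$, \emph{Adv. Math.} 375 (2020).

\bibitem{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, Webs and quantum skew Howe duality, \emph{Math. Ann.} 360 (2014).

\bibitem{Elias} B.~Elias, Light ladders and clasp conjectures, arXiv:1510.06840.

\bibitem{Hu} J.~Hu, BMW algebra, quantized coordinate algebra and type $C$ Schur--Weyl duality, \emph{Represent. Theory} 15 (2011).

\bibitem{HX} J.~Hu and Z.~Xiao, On tensor spaces for Birman--Murakami--Wenzl algebras, \emph{J. Algebra} 324 (2010).

\bibitem{JanQ} J.~C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

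\bibitem{JanA} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Kan} M.~Kaneda, Based modules and good filtrations in algebraic groups, \emph{Hiroshima Math. J.} 28 (1998).

\bibitem{Kra} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), arXiv:math/0510676.

\bibitem{Kup} G.~Kuperberg, Spiders for rank 2 Lie algebras, \emph{Comm. Math. Phys.} 180 (1996).

\bibitem{Lib} N.~Libedinsky, Sur la cat\'egorie des bimodules de Soergel, \emph{J. Algebra} 320 (2008).

\bibitem{Lus} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Maj} S.~Majid, Algebras and Hopf algebras in braided categories, in \emph{Advances in Hopf Algebras}, Dekker, 1994.

\bibitem{Mor} H.~R. Morton, A basis for the Birman--Wenzl algebra (based on work with A.~J. Wassermann), arXiv:1012.3116.

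\bibitem{Okada} S.~Okada, Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux, arXiv:1606.02375.

\bibitem{RW} M.~Rubey and B.~W. Westbury, Combinatorics of symplectic invariant tensors, arXiv:1504.02586.

\bibitem{RH} S.~Ryom-Hansen, A $q$-analogue of Kempf's vanishing theorem, \emph{Mosc. Math. J.} 3 (2003).

\bibitem{ST} A.~Sartori and D.~Tubbenhauer, Webs and $q$-Howe dualities in types BCD, arXiv:1701.02932.

\bibitem{Sch} P.~Schauenburg, A characterization of the Borel-like subalgebras of quantum enveloping algebras, \emph{Comm. Algebra} 24 (1996).

\bibitem{SSW} Y.~Shen, L.~Song and W.~Wang, Brauer webs of finite and affine type, arXiv:2609.26498.

\bibitem{Sun} S.~Sundaram, The Cauchy identity for $Sp(2n)$, \emph{J. Combin. Theory Ser. A} 53 (1990).

\end{thebibliography}

\end{document}
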